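# The unicity of lax transformations and an elementary theory of $n$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that lax transformations of higher categories are determined by one property: the comma object of two objects $a$ and $b$ of $A$ is the hom $A(a,b)$. For every $1\le n\le\omega$ we prove that there is essentially one way of making $n$-categories into a finitely complete sesquicategory with this property. No interchange law and no tensor product is assumed. The result holds for strict $n$-categories internal to any lextensive category, and for $(\infty,n)$-categories. As a consequence we characterise the sesquicategories of internal $n$-categories and lax transformations by four axioms, which are first-order when $n$ is finite. The two-sided Grothendieck correspondence holds in every model of these axioms.

**Keywords:** sesquicategory, lax transformation, Gray cylinder, two-sided fibration, companion, formal category theory

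**2020 Mathematics Subject Classification:** 18N30, 18N65, 18D30, 18D70

## Introduction

Koudenburg [Kou26] has shown that split two-sided fibrations can be defined in any sesquicategory with pullbacks and comma objects. For the sesquicategory of 2-categories and lax natural transformations, his definition leads to a two-sided Grothendieck correspondence. The lax transformations themselves remain an input of this approach. They are defined by explicit pasting equations [Gra74], and in higher dimensions by equations of growing complexity or through the Gray tensor product. Here we derive them from formal properties.

A Grothendieck correspondence has to match the arrow object of $A$, regarded as a two-sided fibration, with the hom-functor of $A$. Its fibre over $(a,b)$, which is the comma object $a/b$, must therefore be $A(a,b)$. Our main result says that this requirement leaves no freedom.

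**Theorem A** (Theorems 5.3 and 7.3). *Let $1\le n\le\omega$, and consider either strict $n$-categories internal to a lextensive category or $(\infty,n)$-categories. Any structure of finitely complete sesquicategory on them, whose comma objects $a/b$ are naturally the homs $A(a,b)$, is equivalent to the one given by lax transformations.*

In the strict case the identification of $a/b$ with $A(a,b)$ is required to respect composition. The hypothesis only describes cells between constant functors, and it says nothing about how horizontally composable cells interact. The lax interchange cells, in all dimensions, are part of the conclusion.

There are two reasons for wanting such a theorem.

1. It explains the choice of cells in [Kou26]. Lax transformations are the only cells for which internal two-sided fibrations can correspond to profunctors, with arrow objects corresponding to homs.

2. It allows higher category theory to be axiomatised without mentioning higher cells. Lawvere [Law66] proposed to axiomatise the category of categories. Bourke [Bou10] characterised 2-categories of internal categories by exactness conditions, and Hughes and Miranda [HM24] built an elementary theory of $\mathsf{Cat}$ on his result. Theorem A gives a characterisation in every dimension, whose language has only objects, morphisms and cells.

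**Theorem B** (Theorem 6.2). *Let $1\le n<\omega$. A finitely complete sesquicategory is equivalent to that of $n$-categories and lax transformations internal to a lextensive category if and only if:*

- *its discrete objects are coreflective and form an extensive category;*
- *each object is the quotient of the comma kernel of its discrete core;*
- *each internal category with a discrete object of objects and an $(n-1)$-truncated object of arrows is such a kernel;*
- *each object is $n$-truncated.*

Theorem 6.2 also treats $n=\omega$. Even for $n=1$ it differs from Bourke's theorem: at the price of extensivity, the interchange law is proved and not assumed.

Earlier uniqueness results prescribe the shapes of lax transformations. Loubaton [Lou23, Theorem 1.2.3.18] recognises the strict Gray cylinder from its values on all globes, and Campion [Cam23] recognises the Gray tensor product from its restriction to cubes. In Theorem A the shapes are deduced. The result closest in method is Loubaton's effectivity theorem [Lou25], which identifies the internal categories all of whose cells have companions with Čech nerves for the Gray cylinder. We do not use that theorem, but we share its idea of following companions down through homs. The new point is that the companions need not be assumed. We also use the folding of squares due to Brown, Spencer and Mosa (see [BM99] and [Fio07]), and the idea of obtaining $\omega$-categories by iterating a hom construction, as in [CL19].

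## Outline

Section 1 describes finitely complete sesquicategories as "arrow structures", and Section 2 constructs the arrow structure $\Gamma$ of lax transformations.

The proof of Theorem A has three steps. In Section 3 the lattice operations on the walking arrow provide companions for constant arrows. Suspension then turns an arrow structure on $n$-categories into one on $(n-1)$-categories. In Section 4 this sets up an induction, which shows that unique lifting properties of morphisms of split two-sided fibrations can be tested on fibres. In Section 5 these lifting properties produce companions for all arrows, and folding identifies the arrow structure with $\Gamma$.

Section 6 deduces Theorem B and the Grothendieck correspondence. Section 7 proves Theorem A for $(\infty,n)$-categories, using a theorem of Loubaton and Ruit.

## Conventions and notation

Regarding higher categories:

- We let $0\le n\le\omega$, with $\omega-1=\omega$. The indices $i,j,k,m$ are finite. Until Section 7 all higher categories are strict.
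- $\mathcal E$ is a *lextensive* category: it has finite limits, and finite coproducts that are disjoint and stable under pullback. We regard $n\mathsf{Cat}(\mathcal E)$ as a full subcategory of $\omega\mathsf{Cat}(\mathcal E)$. Finite limits and finite coproducts in it are computed dimensionwise.
- $A_j\in\mathcal E$ is the object of $j$-cells of $A$. We identify $\mathcal E$ with $0\mathsf{Cat}(\mathcal E)$. A morphism $T\to A$ is *constant* if it factors through $A_0\subseteq A$.
- $HA$ is the total hom of $A$, so that $(HA)_j=A_{j+1}$. Composition makes $\mathbb GA=(HA\rightrightarrows A_0)$ an internal category. For $n\geq1$ the functor $\mathbb G$ identifies $n$-categories with categories in $(n-1)\mathsf{Cat}(\mathcal E)$ whose object of objects is a $0$-category.
- The *suspension* $\Sigma X$ has two objects $0$ and $1$, with hom $X$ from $0$ to $1$; thus $H\Sigma X=1+X+1$. The functor $\Sigma$ preserves pullbacks. We write $I=\Sigma1$ and $D_j=\Sigma^j1$.
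- For a span $A\leftarrow J\to B$ we write $J^\circ$ for its pullback to $A_0\times B_0$, the *object of fibres* of $J$. Note that $(J^\circ)_0=J_0$.
- Let $\theta$ be a finitely presented $\omega$-category with finitely many cells in each dimension, and let $T\in\mathcal E$. We write $\theta\cdot T$ for the internal $\omega$-category with $(\theta\cdot T)_j=\coprod_{\theta_j}T$. Morphisms $\theta\cdot T\to A$ correspond to morphisms $T\to A[\theta]$, where $A[\theta]\in\mathcal E$ is the object of $\theta$-shaped diagrams in $A$.

Regarding double categories:

- A square has horizontal arrows $u$ and $v$ as its top and bottom, and vertical arrows $s$ and $t$ as its left and right sides. It is *globular* if its sides are identities.
- $\Phi|\Psi$ is the composite with $\Phi$ to the left of $\Psi$, and $\Phi/\Psi$ is the composite with $\Phi$ above $\Psi$. The identity squares on a horizontal arrow $u$ and a vertical arrow $s$ are $1_u$ and $1^s$.
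- A *quintet* in a 2-category consists of morphisms $u,v,s,t$ and a cell $\zeta\colon tu\Rightarrow vs$. Quintets form a double category under pasting.

## 1 Arrow structures

**Definition 1.1.** An *arrow structure* on a category $\mathcal X$ with finite limits is a finite-limit-preserving functor $P\colon\mathcal X\to\mathcal X$, together with internal categories $\mathrm{src},\mathrm{tgt}\colon PA\rightrightarrows A$ that are natural in $A$. A *morphism* $P\to P'$ is a natural transformation whose components are identity-on-objects internal functors.

An arrow structure makes $\mathcal X$ into a sesquicategory. The hom-category $P(T,A)$ has the morphisms $T\to A$ as objects and the morphisms $T\to PA$ as cells. Finite limits are conical, $PA$ is the $\mathsf 2$-cotensor of $A$, and the comma object of $A\xrightarrow{f}C\xleftarrow{g}B$ is $f/g=A\times_CPC\times_CB$. Conversely, every sesquicategory with conical finite limits and $\mathsf 2$-cotensors arises in this way [Kou26, Theorem 4.1]. We call such sesquicategories *finitely complete*.

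An object $A$ is *discrete* if the unit $A\to PA$ is invertible. As in [Kou26, Definition 4.3], a *split two-sided fibration* from $A$ to $B$ is a span $A\leftarrow J\to B$ with associative, unital and commuting actions of $PA$ on the left and $PB$ on the right. Its morphisms are the equivariant morphisms of spans. Comma objects are examples.

**Definition 1.2.** An arrow structure $P$ on $n\mathsf{Cat}(\mathcal E)$ is *normal* if it is equipped with identity-on-objects isomorphisms of internal categories $(PA)^\circ\cong\mathbb GA$, natural in $A$. We write $\kappa\colon HA\to PA$ for the resulting inclusion.

If $P$ is normal then its discrete objects are exactly the $0$-categories.

### The associated double categories

Let $P$ be normal and let $C\rightrightarrows X$ be an internal category in $n\mathsf{Cat}(\mathcal E)$. For each $T$, the internal category $P(T,C)\rightrightarrows P(T,X)$ in $\mathsf{Cat}$ is a double category. Its vertical arrows are the cells of $P(T,X)$, its horizontal arrows are the morphisms $T\to C$, and its squares are the cells of $P(T,C)$. Let $\mathbb D(T,C)$ be its full sub-double category on the constant morphisms $T\to X$. Normality gives the following descriptions.

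- **(N1)** The vertical arrows are the morphisms $T\to HX$, the horizontal arrows are the morphisms $T\to C^\circ$, and the globular squares are the cells of $P(T,C^\circ)$.
- **(N2)** The squares with constant top and bottom are the morphisms $T\to HC$. They compose vertically as in $\mathbb GC$.

A split two-sided fibration $J$ from $A$ to $B$ likewise gives a double category $\mathbb D(T,J)$. It is the disjoint union of $\mathbb D(T,PA)$ and $\mathbb D(T,PB)$, with the morphisms $T\to J^\circ$ adjoined as horizontal arrows and the cells of $P(T,J)$ between them adjoined as squares. Horizontal composition is given by the actions. The descriptions (N1) and (N2) apply to the adjoined arrows and squares, with $J$ in place of $C$.

## 2 Lax transformations

We define lax transformations by recursion on the dimension. This section uses only the finite limits of $\mathcal E$.

**Construction 2.1.** Let $P$ be an arrow structure on $n\mathsf{Cat}(\mathcal E)$ for which all $0$-categories are discrete. Applying $P(T,-)$ to $\mathbb GA$ gives a category in $\mathsf{Cat}$ with a discrete category of objects, that is, a 2-category $A(T)$. Its morphisms are the morphisms $T\to HA$. The quintets in $A(T)$ with constant top and bottom are represented by the finite limit
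$$WA=\{(u,v,s,t,\zeta)\in A_1\times A_1\times HA\times HA\times P(HA)\mid \zeta\colon tu\Rightarrow vs\}.$$
Define the $\omega$-category $LP(A)$ by $\mathbb G(LP(A))=(WA\rightrightarrows A_1)$, where composition is vertical pasting. The two sides of a quintet, together with horizontal pasting, make $LP(A)\rightrightarrows A$ an internal category. It is natural in $A$ and preserves finite limits.

For $n=\omega$ this defines an endofunctor $L$ on the arrow structures for which $0$-categories are discrete. Two properties are immediate from the formula for $WA$:

- if $P$ preserves $m$-categories for every $m$, then so does $LP$;
- if $P\to P'$ is invertible on cells of dimension $<k$, then $LP\to LP'$ is invertible on cells of dimension $<k+1$.

**Construction 2.2.** Let $\Gamma_0$ be the trivial arrow structure $\Gamma_0A=A$ on $\omega\mathsf{Cat}(\mathcal E)$, and let $\Gamma_{k+1}=L\Gamma_k$. Applying $L$ repeatedly to the unit $\Gamma_0\to\Gamma_1$ gives a sequence whose $k$th morphism $\Gamma_k\to\Gamma_{k+1}$ is invertible on cells of dimension $<k$. Let $\Gamma A$ have as its $j$-cells those of $\Gamma_kA$, for any $k>j$. Then $\Gamma$ is an arrow structure, and it restricts to each $n\mathsf{Cat}(\mathcal E)$. We call its cells *lax transformations* and denote the resulting sesquicategory by $n\mathsf{Cat}(\mathcal E)_{\mathrm{lax}}$.

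Take $\mathcal E=\mathsf{Set}$. For a category $A$ we obtain its arrow category, and for a 2-category we obtain the lax arrow 2-category of [Kou26, Example 2.3]. In general the recursion is, up to the choice of orientation, the inductive description of cylinders in [LMW10]. It gives the lax transformations defined by the Gray tensor product [AM20, Appendix B].

**Proposition 2.3.** *The arrow structure $\Gamma$ is normal.*

*Proof.* We construct natural identity-on-objects functors $\nu_k\colon(\Gamma_kA)^\circ\to\mathbb GA$ whose components $(\Gamma_kA)^\circ\to HA$ are invertible on cells of dimension $<k$. Let $\nu_0$ be the unit of $\mathbb GA$.

Given $\nu_k$, let $F_kX$ be the $\omega$-category with $\mathbb G(F_kX)=(\Gamma_kX)^\circ$. Then $F_k$ preserves finite limits and fixes $0$-categories, and $\nu_k$ is a natural transformation $F_kX\to X$ that is invertible on cells of dimension $<k+1$. Restricting $\Gamma_{k+1}A$ to $A_0\times A_0$ amounts to taking the quintets with identity sides. So the internal category $(\Gamma_{k+1}A)^\circ$ is the image of $\mathbb GA$ under $F_k$. Let $\nu_{k+1}$ be the natural transformation $F_k\to\mathrm{id}$ evaluated at $\mathbb GA$.

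By induction the $\nu_k$ commute with the morphisms $\Gamma_k\to\Gamma_{k+1}$. They therefore induce the required isomorphism. ∎

## 3 Companions of constant arrows

A *companion* of a vertical arrow $h$ is a horizontal arrow $\hat h$ together with two squares. The square $\gamma^-(h)$ has identities as its top and left side, and it has right side $h$ and bottom $\hat h$. The square $\gamma^+(h)$ has top $\hat h$ and left side $h$, and it has identities as its right side and bottom. They are required to satisfy
$$\gamma^-(h)|\gamma^+(h)=1_{\hat h},\qquad \gamma^-(h)/\gamma^+(h)=1^h. \tag{C}$$
A choice of companions for all vertical arrows is *functorial* if $h\mapsto\hat h$ is a functor, $\gamma^\pm$ take identities to identities, and
$$\gamma^-(gh)=\bigl(\gamma^-(h)|1^h\bigr)/\bigl(1_{\hat h}|\gamma^-(g)\bigr),\qquad \gamma^+(gh)=\bigl(\gamma^+(h)|1_{\hat g}\bigr)/\bigl(1^g|\gamma^+(g)\bigr). \tag{T}$$

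The following is the folding lemma of [BM99] and [Fio07], in the form that we need.

**Lemma 3.1.** *Consider a double category.*

*(a) If $s$ and $t$ have chosen companions, then $\Phi\mapsto\Phi^\flat=\gamma^-(s)|\Phi|\gamma^+(t)$ is a bijection from the squares with boundary $(u,v,s,t)$ to the globular squares $\hat tu\Rightarrow v\hat s$. It takes horizontal composites and identities to those of quintets.*

*(b) If companions are chosen functorially, then the same holds for vertical composites and identities.*

*Proof.* The inverse is $\zeta^\sharp=(1_u|\gamma^-(t))/\zeta/(\gamma^+(s)|1_v)$. Indeed,
$$(\Phi^\flat)^\sharp=\begin{bmatrix}1&1_u&\gamma^-(t)\\ \gamma^-(s)&\Phi&\gamma^+(t)\\ \gamma^+(s)&1_v&1\end{bmatrix},$$
whose columns compose to $1^s$, $\Phi$ and $1^t$. Similarly,
$$(\zeta^\sharp)^\flat=(1_u|\gamma^-(t)|\gamma^+(t))/\zeta/(\gamma^-(s)|\gamma^+(s)|1_v)=\zeta.$$

Suppose that $\Psi$ has left side $t$ and bottom $v'$. Replacing the identity $1^t$ between $\Phi$ and $\Psi$ by $\gamma^-(t)/\gamma^+(t)$ gives $(\Phi|\Psi)^\flat=(1_u|\Psi^\flat)/(\Phi^\flat|1_{v'})$. Also $(1^s)^\flat=1_{\hat s}$ by (C).

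For (b), suppose that $\Psi$ has top $v$ and right side $t'$. Substituting (T) gives $(\Phi/\Psi)^\flat=(\Phi^\flat|1_{\hat t'})/(1_{\hat s}|\Psi^\flat)$. Finally $(1_u)^\flat=1_u$. ∎

For the rest of this section $P$ is a normal arrow structure on $n\mathsf{Cat}(\mathcal E)$, with $n\ge1$. By (N1) a morphism $h\colon T\to HA$ is both a vertical and a horizontal arrow of $\mathbb D(T,PA)$.

**Proposition 3.2.** *Every constant $h\colon T\to HA$, regarded as a vertical arrow, has the horizontal arrow $h$ as a companion. The squares $\gamma^\pm(h)$ can be chosen naturally in $A$ and $T$.*

*Proof.* First let $A=I$ and $T=1$, and let $\delta\colon0\Rightarrow1$ be the cell corresponding to the generating arrow. Consider the lattice operations $\wedge,\vee\colon I\times I\to I$. Products are conical, so there is a cell $(\mathrm{id}_I,0)\Rightarrow(\mathrm{id}_I,1)$ between morphisms $I\to I\times I$, whose components are an identity and $\delta$. Whiskering it with $\wedge$ and $\vee$ gives cells $0\Rightarrow\mathrm{id}_I$ and $\mathrm{id}_I\Rightarrow1$, that is, morphisms $w^-,w^+\colon I\to PI$. Their values on objects are
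$$w^-(0)=\mathrm{id}_0,\qquad w^-(1)=\delta=w^+(0),\qquad w^+(1)=\mathrm{id}_1.$$
Whiskering $\delta$ with $w^\pm$ gives squares $\gamma^\pm$ with the required boundaries.

The square $\gamma^-|\gamma^+$ is globular. It is thus a cell into the fibre of $PI$ over $(0,1)$, which is terminal by normality. Hence it equals $1_\delta$.

Both $\gamma^-/\gamma^+$ and $1^\delta$ are arrows $\mathrm{id}_0\to\mathrm{id}_1$ of the category $P(1,PI)$. We show that any two such arrows $x$ and $y$ are equal. The morphism $P(\wedge)$ induces a functor of two variables on this category, for which $\mathrm{id}_1$ is a unit and $\mathrm{id}_0$ is absorbing. Therefore
$$x=(x\wedge\mathrm{id}_1)\circ(\mathrm{id}_0\wedge y)=x\wedge y=(\mathrm{id}_1\wedge y)\circ(x\wedge\mathrm{id}_0)=y.$$
This proves (C) for $I$.

For general $A$, let $e\colon I\times A_1\to A$ classify the generic 1-cell. Since $A_1$ is discrete, $PP(I\times A_1)=PPI\times A_1$. The composites $PP(e)\circ(\gamma^\pm\times A_1)\colon A_1\to PPA$ give natural squares satisfying (C). ∎

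### Lowering the dimension

Let $MA\subseteq H(PA)$ represent the squares of $\mathbb D(T,PA)$ whose top and bottom are identities. We regard such a square as an arrow *from its right side to its left side*. Horizontal composition then makes $MA\rightrightarrows HA$ a category in $(n-1)\mathsf{Cat}(\mathcal E)$, and $M$ preserves finite limits.

**Proposition 3.3.** *There is a normal arrow structure $R$ on $(n-1)\mathsf{Cat}(\mathcal E)$ together with, for each $n$-category $A$, an identity-on-objects internal functor $R(HA)\to MA$.*

*Proof.* Let $RX\rightrightarrows X$ be the part of $M(\Sigma X)\rightrightarrows H\Sigma X$ that lies over the pair of objects $(0,1)$. The functor $R$ preserves pullbacks.

A morphism $T\to(RX)^\circ$ is a square with identity top and bottom and with constant sides $s$ and $t$. By Proposition 3.2, Lemma 3.1(a) and (N1), such squares correspond naturally to cells $t\Rightarrow s$ of $P(T,X)$. The correspondence respects composition and identities. Hence there are natural isomorphisms of internal categories
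$$(RX)^\circ\cong(PX)^\circ\cong\mathbb GX.$$
In particular $RB\cong B$ for every $0$-category $B$. Thus $R$ preserves the terminal object, and it is a normal arrow structure.

Now put $X=HA$ and $B=A_0\times A_0$, and form the pullback $Y=\Sigma X\times_{\Sigma B}(I\times B)$. Here $I\times B\to\Sigma B$ is the projection on objects and the identity of $B$ on the hom from $0$ to $1$. Thus $Y$ is the fibrewise suspension of $X\to B$. There is a morphism $Y\to A$ that sends $(0,a,a')$ to $a$, sends $(1,a,a')$ to $a'$, and is the identity on $X$. The part of $MY$ over $(0,1)$ is $RX\times_{RB}(R1\times B)\cong RX$. So $MY\to MA$ restricts to the required functor. ∎

## 4 Split two-sided fibrations are controlled by their fibres

**Definition 4.1.** A morphism $f\colon X\to Y$ is *$0$-bijective* if $f_0$ is invertible. It is *$(j+1)$-bijective* if
$$\bar Hf\colon HX\to HY\times_{Y_0\times Y_0}(X_0\times X_0)$$
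is $j$-bijective.

In terms of generalised elements, $f$ is $j$-bijective when every $j$-cell of $Y$, together with a parallel pair of $(j-1)$-cells lifting its source and target, has a unique lift with that source and target. This property is stable under pullback.

**Theorem 4.2.** *Let $P$ be a normal arrow structure on $n\mathsf{Cat}(\mathcal E)$, and let $j\le n$. Let $\phi\colon J\to K$ be a morphism of split two-sided fibrations from $A$ to $B$. If $\phi^\circ\colon J^\circ\to K^\circ$ is $j$-bijective, then so is $\phi$.*

*Proof.* We use induction on $j$, for all $n$ and all $P$ simultaneously. The case $j=0$ holds because $J$ and $J^\circ$ have the same objects. Suppose that $j+1\le n$ and that $\phi^\circ$ is $(j+1)$-bijective.

By (N2), $HJ$ represents the squares of $\mathbb D(T,J)$ with constant top and bottom. Horizontal composition gives commuting actions of $MA$ and $MB$ on $HJ$, and these actions do not change the top or bottom of a square. Restricting along the functors of Proposition 3.3 makes $HJ$ a split two-sided fibration from $HB$ to $HA$ for the arrow structure $R$. The same holds for $N=HK\times_{K_0\times K_0}(J_0\times J_0)$, and $\bar H\phi\colon HJ\to N$ is a morphism of such fibrations.

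We compute its restriction to the fibres. Let $Z$ be the $0$-category of boundaries $(u,v,s,t)$ with $u,v\in J_0$, $s\in A_1$ and $t\in B_1$. The actions define a morphism
$$Z\to J_0\times J_0,\qquad(u,v,s,t)\mapsto(tu,vs).$$
The object $(HJ)^\circ$ represents the squares all four of whose edges are constant. By Proposition 3.2 and Lemma 3.1(a), these correspond to the globular squares $tu\Rightarrow vs$. By (N1) and normality we get
$$(HJ)^\circ\cong Z\times_{J_0\times J_0}H(J^\circ).$$
The same computation applies to $K$, and $\phi$ commutes with folding because it is equivariant. Hence $(\bar H\phi)^\circ$ is the pullback of $\bar H(\phi^\circ)$ along $Z\to J_0\times J_0$. It is therefore $j$-bijective.

The induction hypothesis, applied to $R$, shows that $\bar H\phi$ is $j$-bijective. So $\phi$ is $(j+1)$-bijective. ∎

Now let $P$ and $P'$ be two normal arrow structures. The object $PP'A$ represents the squares whose vertical arrows are $P$-cells and whose horizontal arrows are $P'$-cells. Let $\partial A$ be the object of boundaries of such squares, and let $\beta\colon PP'A\to\partial A$ be the projection.

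**Corollary 4.3.** *Let $j+1\le n$. If $A\to1$ is $(j+2)$-bijective, then $\beta\colon PP'A\to\partial A$ is $j$-bijective.*

*Proof.* For any $p\colon X\to Y$, the morphism $PX\to p/p$ of split two-sided fibrations restricts on fibres to $\bar Hp$. By Theorem 4.2, if $p$ is $(k+1)$-bijective and $k\le n$, then $PX\to p/p$ is $k$-bijective.

Apply this to $P'$ and $A\to1$. It shows that $q=(\mathrm{src},\mathrm{tgt})\colon P'A\to A\times A$ is $(j+1)$-bijective. Then apply it to $P$ and $q$, noting that $q/q=\partial A$. ∎

## 5 The unicity theorem

In this section $P$ and $P'$ are normal arrow structures on $n\mathsf{Cat}(\mathcal E)$, with $n\geq1$.

By a *$j$-shape* we mean one of the globes $D_0,\dots,D_{j+1}$, or the $\omega$-category freely generated by two $i$-composable $(j+1)$-cells, where $i\le j$. A $j$-shape $\theta$ has dimension at most $j+1$, and its parallel $(j+1)$-cells are equal. Hence $\theta\cdot T\to1$ is $(j+2)$-bijective for every $T\in\mathcal E$.

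**Lemma 5.1.** *Let $j+1\le n$, let $\theta$ be a $j$-shape, and let $b\colon A[\theta]\to(\partial A)_j$ be natural in $A$. If $j>0$, also let $x,y\colon A[\theta]\to(PP'A)_{j-1}$ be natural families of parallel cells that lift the source and target of $b$. Then $b$ has a unique natural lift $g\colon A[\theta]\to(PP'A)_j$, with source $x$ and target $y$ if $j>0$.*

*Proof.* By Corollary 4.3, the generic diagram $T\to(\theta\cdot T)[\theta]$ has a unique lift $g_T\colon T\to(PP'(\theta\cdot T))_j$ with the prescribed boundary. If $\alpha\colon T\to A[\theta]$ corresponds to $\bar\alpha\colon\theta\cdot T\to A$, then naturality forces
$$g\circ\alpha=PP'(\bar\alpha)\circ g_T.$$
This formula is natural in $A$. It is natural in $T$ by the uniqueness of the $g_T$, so by the Yoneda lemma it defines $g$. The lift has the prescribed boundary because $b$, $x$ and $y$ are natural. ∎

**Proposition 5.2.** *In $\mathbb D(T,P'A)$ every vertical arrow $h\colon T\to HA$ has the horizontal arrow $h$ as a companion. The companions can be chosen functorially, and naturally in $A$ and $T$.*

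*Proof.* The required boundary of $\gamma^-$ is a natural morphism $b\colon HA\to\partial A$. We lift it to a natural morphism $\gamma^-\colon HA\to PP'A$. Since $HA$ is an $(n-1)$-category, it is enough to define $\gamma^-$ on $j$-cells with $j+1\le n$.

We have $(HA)_j=A[D_{j+1}]$. By induction, Lemma 5.1 gives unique natural lifts $\gamma^-_j$ of $b_j$ that commute with sources and targets.

We claim that $\gamma^-_j$ preserves composites. The two sides of the required equation are natural morphisms $A[\theta]\to(PP'A)_j$, where $\theta$ is generated by a composable pair of $(j+1)$-cells. They have the same image under $\beta$, and by induction on $j$ they have the same source and target. So they are equal by Lemma 5.1. The same argument with $\theta=D_j$ shows that identities are preserved. Thus $\gamma^-$ is a morphism of $n$-categories. We construct $\gamma^+$ in the same way.

It remains to check (C), (T) and the preservation of identity arrows. Each of these equates two natural morphisms into $PP'A$ that have the same image under $\beta$. Their domain is $HA$, $HA\times_{A_0}HA$ or $A_0$. The object of $j$-cells of each domain is $A[\theta]$ for a $j$-shape $\theta$. By Lemma 5.1 and induction on $j$, the two morphisms agree on all cells. ∎

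### Main result

**Theorem 5.3.** *Let $\mathcal E$ be lextensive and let $1\le n\le\omega$. Every normal arrow structure on $n\mathsf{Cat}(\mathcal E)$ is isomorphic to the arrow structure $\Gamma$ of lax transformations.*

*Proof.* We show that $P'\cong LP$ for any two normal arrow structures $P$ and $P'$.

By (N1) and the normality of $P'$, the horizontal arrows and globular squares of $\mathbb D(T,P'A)$ form the 2-category $A(T)$ that Construction 2.1 associates to $P$. By Proposition 5.2 and Lemma 3.1, folding is an isomorphism from $\mathbb D(T,P'A)$ to the double category of quintets in $A(T)$. It is the identity on boundaries, and it is natural in $T$ and $A$.

Restrict this isomorphism to the squares with constant top and bottom. These are represented by $H(P'A)$ on one side, by (N2), and by $WA$ on the other. Folding preserves vertical composition and identities, so it gives an isomorphism $\mathbb G(P'A)\cong\mathbb G(LP(A))$. It also preserves sides, horizontal composition and horizontal identities. Hence $P'A\cong LP(A)$ as internal categories on $A$, naturally in $A$.

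Now take $P=\Gamma$, which is normal by Proposition 2.3. We obtain $P'\cong L\Gamma$ for every normal $P'$, including $P'=\Gamma$. ∎

The extensivity of $\mathcal E$ cannot be dropped.

**Example 5.4.** Let $\mathcal E$ be the category of abelian groups, so that $n\mathsf{Cat}(\mathcal E)$ is additive. Let $P'A\subseteq\Gamma A$ be the pullback of $A_0\subseteq A$ along $\mathrm{tgt}-\mathrm{src}\colon\Gamma A\to A$. It is closed under identities and composition, the functor $P'$ preserves finite limits, and $(P'A)^\circ=(\Gamma A)^\circ$. So $P'$ is a normal arrow structure. If $A$ is the indiscrete groupoid on $\mathbb Z$, then $\Gamma A\to A\times A$ is invertible but $P'A\to A\times A$ is not. Hence $P'\not\cong\Gamma$.

## 6 An elementary theory of $n$-categories

Let $\mathcal S$ be any finitely complete sesquicategory, with arrow structure $P$. Its discrete objects are closed under finite limits.

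A *core* of $A$ is a morphism $\varepsilon\colon A_0\to A$ that is universal among morphisms from discrete objects to $A$. We write $\hom A=\varepsilon/\varepsilon$, and we call the internal category $GA=(\hom A\rightrightarrows A_0)$ the *kernel* of the core. We say that $A$ is the *quotient* of $GA$ if the projection from $GA$ to $PA\rightrightarrows A$ is universal among internal functors from $GA$ to internal categories of the form $PB\rightrightarrows B$.

An object is *$0$-truncated* if it is discrete. It is *$(k+1)$-truncated* if $\hom A$ is $k$-truncated. Every object counts as $\omega$-truncated.

**Definition 6.1.** Let $1\le n\le\omega$. We say that $\mathcal S$ is *$n$-exact* if the following hold.

- **(A1)** Every object has a core, and the discrete objects form an extensive category.
- **(A2)** Every object $A$ is the quotient of $GA$.
- **(A3)** Every internal category with a discrete object of objects and an $(n-1)$-truncated object of arrows is isomorphic to some $GA$.
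- **(A4)** If $n$ is finite, every object is $n$-truncated. If $n=\omega$, conical limits of towers exist, and a morphism $f$ is invertible whenever $(\hom^jf)_0$ is invertible for all $j\geq0$.

**Theorem 6.2.** *A finitely complete sesquicategory is $n$-exact if and only if it is equivalent to $n\mathsf{Cat}(\mathcal E)_{\mathrm{lax}}$ for a lextensive category $\mathcal E$, which has limits of towers if $n=\omega$. In that case $\mathcal E$ is equivalent to its category of discrete objects.*

*Proof.* An internal functor from $GA$ to $PB\rightrightarrows B$ factors uniquely through $GB$, because $A_0$ is discrete. So (A2) says that $G$ is fully faithful.

In $n\mathsf{Cat}(\mathcal E)_{\mathrm{lax}}$ the discrete objects are the $0$-categories, and $G\cong\mathbb G$ by Proposition 2.3. Axioms (A1)–(A3) follow, as does (A4) for finite $n$. For $n=\omega$, limits of towers are computed dimensionwise. They are preserved by $\Gamma$, since each $(\Gamma A)_j$ is a finite limit of objects $A_k$. This gives (A4).

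Conversely, let $\mathcal S$ be $n$-exact, with lextensive category of discrete objects $\mathcal E$. Define finite-limit-preserving functors $U_k\colon\mathcal S\to k\mathsf{Cat}(\mathcal E)$ recursively, by
$$U_0A=A_0,\qquad \mathbb G(U_{k+1}A)=U_k(GA).$$
Forgetting the top cells of $U_{k+1}A$ gives $U_kA$. So these functors assemble into a functor $U\colon\mathcal S\to\omega\mathsf{Cat}(\mathcal E)$, which satisfies $\mathbb G(UA)=U(GA)$.

*Step 1: truncated objects.* Let $\mathcal S_k$ be the full subcategory of $k$-truncated objects. It is closed under finite limits. For $k<n$, axioms (A2) and (A3) say that $G$ is an equivalence from $\mathcal S_{k+1}$ to the category of internal categories in $\mathcal S_k$ with a discrete object of objects. By induction, $U$ restricts to an equivalence $\mathcal S_k\simeq k\mathsf{Cat}(\mathcal E)$ for all finite $k\le n$. If $n$ is finite, then $U$ is an equivalence of categories from $\mathcal S$ to $n\mathsf{Cat}(\mathcal E)$ by (A4).

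*Step 2: the case $n=\omega$.* Cores and $P$ preserve limits of towers, so $\mathcal E$ has such limits and $U$ preserves them. By (A4) the functor $U$ is conservative. Since it preserves equalisers, it is also faithful.

We claim that every $f\colon UA\to UB$ with $B$ truncated comes from $\mathcal S$. Regard $f$ as an internal functor $U(GA)\to U(GB)$. Its component on objects lies in $\mathcal E$. If $B$ is discrete, that component determines a morphism $\hom A\to B=\hom B$ lifting the component on arrows. Otherwise the component on arrows lifts by induction on the truncation level of $B$. The functor axioms hold in $\mathcal S$ because $U$ is faithful. So (A2) proves the claim.

Any $X\in\omega\mathsf{Cat}(\mathcal E)$ is the limit of its tower of coskeleta $X^{(k)}$. Here $X^{(k)}$ is the $(k+1)$-category that agrees with $X$ up to dimension $k$ and has exactly one $(k+1)$-cell between any two parallel $k$-cells. By Step 1 this tower lifts to $\mathcal S$, and its limit $B$ satisfies $UB\cong X$. By the claim, $U$ is bijective on morphisms into $B$.

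Taking $X=UA$ gives a morphism $A\to B$ that is inverted by $U$, and is therefore invertible. So every object is of the form $B$, and $U$ is an equivalence of categories.

*Step 3: the cells.* Transport $P$ along $U$. The resulting arrow structure on $n\mathsf{Cat}(\mathcal E)$ is normal, because its restriction to $(UA)_0\times(UA)_0$ is $U(GA)=\mathbb G(UA)$. By Theorem 5.3 it is isomorphic to $\Gamma$. Hence $U$ extends to an equivalence of sesquicategories. ∎

For finite $n$, finite completeness and (A1)–(A4) amount to finitely many first-order sentences about objects, morphisms and cells. So do Lawvere's axioms for the category of sets, when they are imposed on the discrete objects.

**Corollary 6.3.** *For each finite $n\geq1$ there is a finitely axiomatised first-order theory of sesquicategories whose models are, up to equivalence, the sesquicategories $n\mathsf{Cat}(\mathcal E)_{\mathrm{lax}}$ with $\mathcal E$ a model of Lawvere's elementary theory of the category of sets.*

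### The Grothendieck correspondence

The axioms do not mention fibrations, yet they imply a two-sided Grothendieck correspondence. For $n=2$ and $\mathcal E=\mathsf{Set}$, the following is the correspondence of [Kou26, Corollary 9.7] for fixed $A$ and $B$. Grothendieck constructions for weak higher categories are developed in [Lou24] and [GH26].

**Corollary 6.4.** *Let $A$ and $B$ be objects of an $n$-exact sesquicategory. Taking fibres is an equivalence from the category of split two-sided fibrations $J$ from $A$ to $B$, with $J^\circ$ being $(n-1)$-truncated, to the category of $(n-1)$-truncated internal profunctors from $GA$ to $GB$.*

*Proof.* By Theorem 6.2 we may work in $n\mathsf{Cat}(\mathcal E)_{\mathrm{lax}}$. By Proposition 5.2 with $P=P'=\Gamma$, the vertical arrows of $\mathbb D(T,J)$ have functorial companions. Lemma 3.1 then identifies $HJ$ with the object of tuples $(u,v,s,t,\zeta)$, where $u,v\in J_0$, $s\in HA$, $t\in HB$, and $\zeta\colon tu\Rightarrow vs$ lies in $\Gamma(J^\circ)$. The composition of $\mathbb GJ$ and both actions on $J$ are given by pasting. They are thus expressed in terms of the profunctor $J^\circ$.

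Consequently a morphism of profunctors $J^\circ\to K^\circ$ extends to a morphism of fibrations $J\to K$, by applying it to $u$, $v$ and $\zeta$. The extension is unique, because morphisms of fibrations commute with folding.

Finally, a profunctor $F$ has a collage $Q$, with $Q_0=A_0+B_0$ and $HQ=HA+F+HB$. By normality, the comma object of the inclusions $A\to Q\leftarrow B$ has $F$ as its profunctor of fibres. ∎

## 7 Weak $n$-categories

Let $\mathcal C_n$ be the $\infty$-category of $(\infty,n)$-categories, with $\mathcal C_\omega$ the limit of the $\mathcal C_n$ along the core functors. We use the following standard facts; see [BSP21] and [Lou24].

- Suspension preserves pullbacks. As a functor to bipointed objects it is left adjoint to $(A,a,b)\mapsto A(a,b)$.
- Equivalences are detected by the globes $D_j$. For $j\geq1$ the boundary $\partial D_j=\Sigma^j\emptyset$ is the pushout of two copies of $D_{j-1}$ along $\partial D_{j-1}$.
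- Gaunt $n$-categories, such as $D_j$ and $\partial D_j$, form a full subcategory.

A functor is *$0$-bijective* if it is an equivalence on spaces of objects, and *$(j+1)$-bijective* if it is $j$-bijective on all homs. Being $j$-bijective is equivalent to being right orthogonal to $\partial D_j\to D_j$. A morphism of $\mathcal C_n$ that is $j$-bijective for all $j\le n$ is an equivalence.

**Definition 7.1.** An *arrow structure* on $\mathcal C_n$ is a finite-limit-preserving functor $P_\bullet\colon\mathcal C_n\to\mathrm{Fun}(\Delta^{\mathrm{op}},\mathcal C_n)$ with $P_0=\mathrm{id}$, such that each $P(T,A)=\mathrm{Map}(T,P_\bullet A)$ is a complete Segal space. It is *normal* if the fibre of $P_1A\to A\times A$ over $(a,b)$ is equivalent to $A(a,b)$, naturally in $(A,a,b)$.

Here no compatibility with composition is required. A *split two-sided fibration* from $A$ to $B$ is a bimodule: a Segal functor $(\Delta_{/[1]})^{\mathrm{op}}\to\mathcal C_n$ that restricts to $P_\bullet A$ and $P_\bullet B$ over the two vertices. We denote it by its value $J$ at $\mathrm{id}_{[1]}$, and its fibres by $J_{(a,b)}$.

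The Gray tensor product on $\mathcal C_\omega$ has unit $1$ and preserves colimits in each variable [Cam23]. With the appropriate orientation, collapsing the two ends of $T\otimes[1]$ gives $\Sigma T$, naturally in $T$ [Mas26, Section 2.5]. Hence the formula
$$\mathrm{Map}(T,\Gamma_mA)=\mathrm{Map}(T\otimes[m],A)\qquad(T,A\in\mathcal C_n)$$
defines a normal arrow structure $\Gamma_\bullet$, whose cells are the lax transformations. In this section the subscript on $\Gamma$ is the simplicial degree.

**Proposition 7.2.** *Let $P$ be a normal arrow structure on $\mathcal C_n$ and let $j\le n$. A morphism $\phi\colon J\to K$ of split two-sided fibrations from $A$ to $B$ is $j$-bijective as soon as each $J_{(a,b)}\to K_{(a,b)}$ is.*

*Proof.* We repeat the arguments of Sections 3 and 4. Applying $\mathrm{Map}(T,P_\bullet-)$ to $P_\bullet A$, or to a fibration, gives a double Segal space. The formulas of Lemma 3.1(a) give inverse equivalences between its spaces of squares with fixed boundary, provided that (C) holds up to homotopy. Normality identifies the morphisms $T\to Z(z,z')$ with the cells between the constant morphisms $z,z'\colon T\to Z$, naturally in $Z$.

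*Companions.* The space of cells $0\Rightarrow1$ in $P(1,I)$ is contractible. Let $\delta$ be its point, and define $\gamma^\pm$ as in Proposition 3.2. The first equation of (C) takes place in a contractible space.

For the second, let $V$ be the space of arrows $\mathrm{id}_0\to\mathrm{id}_1$ in $P(1,P_1I)$. The two factorisations of $x\wedge y$ in Proposition 3.2 show that $\wedge\colon V\times V\to V$ is homotopic to the first projection followed by an equivalence, and also to the second projection followed by an equivalence. Since $V$ is nonempty, it is contractible. The spaces of left and right sides are contractible too, so (C) holds relative to the boundary. An object $s$ of $A(a,a')$ is a functor $I\to A$, and so it acquires a companion, naturally in $(A,s)$.

*Lowering the dimension.* For $X\in\mathcal C_{n-1}$ let
$$R_mX=(P_m\Sigma X)(\mathrm{id}_0,\mathrm{id}_1),$$
with the order of simplices reversed. This is a complete Segal object with $R_0X=X$, since both conditions are expressed by finite limits. The functor $R_\bullet$ preserves pullbacks. Folding with the natural companions identifies the fibre of $R_1X$ over $(t,s)$ with $X(t,s)$, naturally in $(X,t,s)$. In particular $R_\bullet1\simeq1$. So $R$ is a normal arrow structure on $\mathcal C_{n-1}$.

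*The induction.* The case $j=0$ is clear. For the step from $j$ to $j+1$, let $u\in J_{(a,b)}$ and $v\in J_{(a',b')}$ be objects. Their degeneracies bipoint the whole diagram $(\Delta_{/[1]})^{\mathrm{op}}\to\mathcal C_n$. Take homs, reverse the order of simplices, and restrict along the maps induced by the counits $\Sigma A(a,a')\to A$ and $\Sigma B(b,b')\to B$. This makes $J(u,v)\to K(\phi u,\phi v)$ a morphism of split two-sided fibrations for $R$, from $B(b,b')$ to $A(a,a')$.

Folding identifies its fibre over $(t,s)$ with
$$J_{(a,b')}(tu,vs)\to K_{(a,b')}(\phi(tu),\phi(vs)),$$
which is $j$-bijective by assumption. The induction hypothesis for $R$ completes the proof. ∎

In place of Lemma 5.1 we use the uniqueness of companions, in the following form [LR25, Theorem A]. Let $\mathrm{Sq}[m]$ be the bisimplicial set of monotone maps $[k]\times[l]\to[m]$. For a double $\infty$-category $\mathbb D$, restriction to vertical arrows is a monomorphism from $\mathrm{Map}(\mathrm{Sq}[m],\mathbb D)$ to the space of vertical $m$-chains. Its image consists of the chains all of whose arrows have companions.

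**Theorem 7.3.** *Let $1\le n\le\omega$. Any two normal arrow structures on $\mathcal C_n$ are equivalent. In particular, each of them is equivalent to the arrow structure $\Gamma_\bullet$ of lax transformations.*

*Proof.* Let $P$ and $P'$ be normal. The bisimplicial space $\mathrm{Map}(T,P_\bullet P'_\bullet A)$ is Segal and complete in both directions, because each $P_k$ preserves finite limits. We take its vertical arrows to be the $P$-cells. Let $Q_mA$ be the limit of $P_\bullet P'_\bullet A$ weighted by $\mathrm{Sq}[m]$.

The functor $Q_\bullet$ preserves finite limits and has $Q_0=\mathrm{id}$. By the theorem just quoted, $\mathrm{Map}(T,Q_\bullet A)$ is the wide subcategory of $P(T,A)$ consisting of the cells that have a companion. (Such cells are closed under composition.) So $Q$ is an arrow structure. Restriction to vertical and to horizontal arrows gives morphisms
$$P\longleftarrow Q\longrightarrow P',$$
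the second of which sends a cell to its companion. On the fibres over $(a,b)$ they induce natural morphisms $\pi,\pi'\colon(Q_1A)_{(a,b)}\to A(a,b)$, and $\pi$ is a monomorphism.

*Claim: for $j+1\le n$, every $h\colon D_j\to A(a,b)$, regarded as a $P$-cell, has the $P'$-cell $h$ as a companion.* We use induction on $j$. By naturality we may take $A=D_{j+1}$ and $h=\mathrm{id}_{D_j}$. Let $h'$ be the restriction of $h$ to $\partial D_j$.

If $j>0$, then both hemispheres of $h'$ lift along $\pi$ by induction. Since $\pi$ is a monomorphism, $h'$ lifts too. Applying $\pi'$ to the lift gives a functor $\partial D_j\to D_j$ between gaunt categories. It agrees with $h'$ on both hemispheres, so it is $h'$. Thus the $P'$-cell $h'$ is a companion of the $P$-cell $h'$. For $j=0$ this holds trivially.

The morphism $D_{j+1}\to1$ is $(j+2)$-bijective. Applying Proposition 7.2 twice, as in Corollary 4.3, shows that $\beta\colon P_1P'_1A\to\partial A$ is $j$-bijective. So for any boundary $D_j\to\partial A$, the space of squares with that boundary is equivalent, by restriction, to the corresponding space over $\partial D_j$. The squares $\gamma^\pm(h')$ therefore extend over $D_j$, and so do the homotopies witnessing (C). This proves the claim.

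By the claim, the monomorphism $\pi$ into the $(\infty,n-1)$-category $A(a,b)$ is surjective on cells. Hence it is an equivalence, and $Q$ is normal.

Next, $\pi'\pi^{-1}$ induces a natural endomorphism of the functor $(A,a,b)\mapsto\mathrm{Map}(D_j,A(a,b))$. This functor is corepresented by $D_{j+1}$, and by the claim the endomorphism fixes the generic element. By the Yoneda lemma it is the identity. So $\pi'$ is an equivalence too.

Finally, $Q_1A\to P_1A$ and $Q_1A\to P'_1A$ are morphisms of split two-sided fibrations for the normal arrow structure $Q$, and they are equivalences on fibres. By Proposition 7.2 they are equivalences. The Segal condition then gives $P\simeq Q\simeq P'$. ∎

## References

[AM20] D. Ara and G. Maltsiniotis, *Joint et tranches pour les ∞-catégories strictes*, Mém. Soc. Math. Fr. 165 (2020).

[BM99] R. Brown and G. H. Mosa, Double categories, 2-categories, thin structures and connections, *Theory Appl. Categ.* 5 (1999), 163–175.

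[Bou10] J. Bourke, *Codescent objects in 2-dimensional universal algebra*, PhD thesis, University of Sydney, 2010.

[BSP21] C. Barwick and C. Schommer-Pries, On the unicity of the theory of higher categories, *J. Amer. Math. Soc.* 34 (2021), 1011–1058.

[Cam23] T. Campion, The Gray tensor product of $(\infty,n)$-categories, arXiv:2311.00205.

[CL19] E. Cheng and T. Leinster, Weak ∞-categories via terminal coalgebras, *Theory Appl. Categ.* 34 (2019).

[Fio07] T. M. Fiore, Pseudo algebras and pseudo double categories, *J. Homotopy Relat. Struct.* 2 (2007), 119–170.

[GH26] D. Gepner and H. Heine, Colimits in oriented category theory, arXiv:2608.02592.

[Gra74] J. W. Gray, *Formal Category Theory: Adjointness for 2-Categories*, Lecture Notes in Math. 391, Springer, 1974.

[HM24] C. Hughes and A. Miranda, The elementary theory of the 2-category of small categories, arXiv:2403.03647.

[Kou26] S. R. Koudenburg, Virtual double categories of split two-sided 2-fibrations, arXiv:2602.10000.

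[Law66] F. W. Lawvere, The category of categories as a foundation for mathematics, in *Proceedings of the Conference on Categorical Algebra (La Jolla, 1965)*, Springer, 1966, 1–20.

[LMW10] Y. Lafont, F. Métayer and K. Worytkiewicz, A folk model structure on omega-cat, *Adv. Math.* 224 (2010), 1183–1231.

[Lou23] F. Loubaton, Theory and models of $(\infty,\omega)$-categories, arXiv:2307.11931.

[Lou24] F. Loubaton, Categorical theory of $(\infty,\omega)$-categories, arXiv:2406.05425.

[Lou25] F. Loubaton, Effectivity of generalized double ∞-categories, arXiv:2503.19242.

[LR25] F. Loubaton and J. Ruit, On the squares functor and the Gaitsgory–Rozenblyum conjectures, arXiv:2507.07807.

[Mas26] N. Masuda, The algebra of categorical spectra, arXiv:2605.03114.
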